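\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[The Heegaard Floer Rank of a Splice]{The Heegaard Floer Rank of a Splice and Toroidal Almost $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanselman determined which splices of integer framed knot complements are $L$-spaces, and Hanselman, Rasmussen and Watson did the same for all gluings along a torus. We replace these criteria by a formula for the dimension of $\HFhat$. For knots in $L$-space homology spheres it is a closed formula in four numerical invariants of each knot, with explicit corrections when certain slopes are identified. For arbitrary pieces it shows that, for a generic gluing, the Dehn fillings of the pieces determine $\dim\HFhat-|H_1|$ up to an optimal factor of two. We also determine exactly when a gluing along an incompressible torus is an almost $L$-space. The proofs rest on a count of the intersections of immersed curves near the puncture.
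\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology, taken here over $\F=\Z_2$, attaches to each rational homology sphere $Y$ the nonnegative integer
\[\delta(Y)=\tfrac12\bigl(\dim\HFhat(Y)-|H_1(Y)|\bigr).\]
One calls $Y$ an \emph{$L$-space} if $\delta(Y)=0$ and an \emph{almost $L$-space} if $\delta(Y)=1$ \cite{BS,Binns}. When $Y$ is cut in two by a torus, the vanishing of $\delta(Y)$ is well understood. This paper is about its value.

For a knot $K$ in an integral homology sphere, write $X_K$ for the exterior and $\mu,\lambda$ for the meridian and Seifert longitude. The slope $p/q$ is that of $p\mu+q\lambda$. The \emph{splice} $Y(K_1^{[n_1]},K_2^{[n_2]})$ is the union of $X_{K_1}$ and $X_{K_2}$ in which $\mu_1=\lambda_2+n_2\mu_2$ and $\mu_2=\lambda_1+n_1\mu_1$. Extending the case $n_1=n_2=0$, which is due to Hedden and Levine \cite{HL}, Hanselman proved the following.

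\begin{thm}[\cite{Han}]\label{thm:old}
Let $K_1,K_2$ be nontrivial knots in $L$-space homology spheres, and put $\tau_i=\tau(K_i)$. Then $Y(K_1^{[n_1]},K_2^{[n_2]})$ is an $L$-space exactly when both knots are $L$-space knots, $\tau_i(n_i-2\tau_i)\ge0$ for $i=1,2$, and $(n_1,n_2)\neq(2\tau_1,2\tau_2)$ in case $\tau_1\tau_2>0$.
\end{thm}

After further work in \cite{RR,HRRW}, Hanselman, Rasmussen and Watson settled the general case \cite{HRW}. For a manifold $M$ with torus boundary, let $\N_M$ be the closure, in the circle of real slopes, of the set of slopes $\alpha$ for which the filling $M(\alpha)$ is not an $L$-space. Their theorem says that a union $M_1\cup M_2$ along an incompressible torus is an $L$-space if and only if $\N_{M_1}\cap\N_{M_2}=\emptyset$.

\bigbreak

Our first result computes $\dim\HFhat$ for the manifolds of Theorem \ref{thm:old}, and for other gluing maps as well. Let $K$ be a knot in an $L$-space homology sphere, let $\epsilon\in\{-1,0,1\}$ be Hom's invariant \cite{Hom}, and put $\sigma=2\tau-\epsilon$, which we also regard as a slope. There is an integer $r\geq0$ with
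\begin{equation}\label{eq:surgery}
\dim\HFhat(X_K(p/q))=|p-q\sigma|+|q|r\qquad(p\neq0);
\end{equation}
see \cite{OS,Han2}. Let $\ell$ be the dimension of the torsion submodule of $\mathit{HFK}^-(K)$, and set
\[u=\ell-\frac{r+|\epsilon|}{2},\qquad
I=\begin{cases}[-\infty,\sigma]&\epsilon=1,\\ \emptyset&\epsilon=0,\\ [\sigma,+\infty]&\epsilon=-1.\end{cases}\]
For example, a nontrivial $L$-space knot of genus $g$ has $r=|\sigma|=2g-1$ and $u=0$. We write $\Delta$ for the geometric intersection number of slopes.

\begin{thm}\label{thm:knots}
Let $K_1,K_2$ be knots in $L$-space homology spheres, and let $Y$ be any gluing of $X_{K_1}$ to $X_{K_2}$ in which the slopes $\mu_1$ and $\mu_2$ differ. Let $\chi_1$ be $1$ if $\mu_2\in I_1$ and $0$ otherwise, and define $\chi_2$ symmetrically. Then
\begin{align*}
\dim\HFhat(Y)={}&r_1r_2\Delta(\mu_1,\mu_2)+r_1\Delta(\mu_1,\sigma_2)+r_2\Delta(\sigma_1,\mu_2)+\Delta(\sigma_1,\sigma_2)\\
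&+4(u_1+\chi_1)(u_2+\chi_2)+2\kappa,
\end{align*}
where $\kappa=0$ except in the following cases:
\begin{itemize}
\item if the slopes $\sigma_1,\sigma_2$ are identified and $|\epsilon_1|=|\epsilon_2|$, then $\kappa=1-\chi_1\chi_2$;
\item if $\mu_1$ is an endpoint of $I_2$, or $\mu_2$ of $I_1$, then $\kappa$ is given by Proposition \ref{prop:kappa}.
\end{itemize}
\end{thm}

The omitted gluings, with $\mu_1=\mu_2$, are the integer surgeries on $K_1\#K_2$. For a splice put $a_i=n_i-2\tau_i+\epsilon_i$. Then $\chi_i=1$ exactly when $\epsilon_ia_i<0$, and the formula reads
\begin{equation}\label{eq:splice}
\dim\HFhat(Y)=r_1r_2+r_1|a_2|+r_2|a_1|+|a_1a_2-1|+4(u_1+\chi_1)(u_2+\chi_2)+2\kappa,
\end{equation}
with $\kappa=0$ whenever $a_1a_2\notin\{0,1\}$. Thus the $0$-framed splice of two nontrivial $L$-space knots has dimension $4(2g_1-1)(2g_2-1)+4-\epsilon_1\epsilon_2$. For trefoils these are the values $7$ and $9$ found in \cite{HL}.

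Theorem \ref{thm:knots} is a case of a formula for arbitrary pieces. To a rational homology solid torus $M$, with rational longitude $\lambda_M$, we attach two invariants. The first is the finitely supported function $m_M$ from slopes to nonnegative integers characterized by
\begin{equation}\label{eq:filling}
\dim\HFhat(M(\alpha))=\sum_s m_M(s)\Delta(s,\alpha)\qquad(\alpha\neq\lambda_M).
\end{equation}
The second is the \emph{barcode} $B_M$, a finite multiset of closed arcs of slopes defined in Section \ref{sec:polygons}. Two arcs with no common endpoint have \emph{linking number} $1$ if their endpoints alternate, $2$ if each contains both endpoints of the other, and $0$ otherwise. For a gluing $Y=M_1\cup M_2$ we abbreviate the subscript $M_i$ to $i$ and put
\[P=\sum_{s,t}m_1(s)m_2(t)\Delta(s,t),\qquad Q=\sum_s m_1(s)m_2(s).\]
The gluing is \emph{generic} if $Q=0$. Let $\lk^\pm$ be the total linking number of the arcs of $B_1$ with those of $B_2$, after the latter are rotated slightly in the positive or negative direction.

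\begin{thm}\label{thm:general}
For any gluing $Y$ of rational homology solid tori $M_1$ and $M_2$, and for either choice of sign,
\[\dim\HFhat(Y)=P+2\lk^\pm+2o^\pm.\]
Here $o^\pm\geq0$ is the count of overlaps in Definition \ref{def:overlap}; it vanishes for generic gluings.
\end{thm}

This has two consequences that can be stated without barcodes. The first is a quantitative gluing theorem in terms of Dehn fillings.

\begin{thm}\label{thm:bounds}
Let $Y=M_1\cup M_2$ be a rational homology sphere, and put $\delta_0=\frac12(P-|H_1(Y)|)$. Then
\[0\le\delta_0\le\delta(Y)\le2\delta_0+Q.\]
\end{thm}

The constants cannot be improved. Let $K$ be the right-handed trefoil and $\overline K$ its mirror. The splices $Y(K^{[0]},K^{[2]})$ and $Y(K^{[0]},\overline K{}^{[0]})$ have the same functions $m_1,m_2$, with $\delta_0=2$ and $Q=0$, but by \eqref{eq:splice} they have $\delta=2$ and $\delta=4$. The splice $Y(K^{[2]},K^{[2]})$ has $\delta_0=0$ and $\delta=Q=1$.

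The second consequence is a gluing theorem for almost $L$-spaces. Let $k_M(\alpha)$ be the dimension of $\HFKhat$ of the core of the filling $M(\alpha)$. We set $|H_1|=0$ when $H_1$ is infinite.

\begin{thm}\label{thm:almost}
Let $Y=M_1\cup M_2$ be a rational homology sphere decomposed along an incompressible torus. Then $Y$ is an almost $L$-space if and only if all of the following hold:
\begin{enumerate}
\item[(i)] $\N_1$ and $\N_2$ are proper arcs of the circle (possibly points), and they meet only in a common endpoint $\alpha$;
\item[(ii)] $k_i(\alpha)=|H_1(M_i(\alpha))|+2$ for $i=1,2$;
\item[(iii)] $m_1(\alpha)=1$ or $m_2(\alpha)=1$.
\end{enumerate}
\end{thm}

Corollary \ref{cor:almost} lists the resulting splices. They include the pairs of framings excluded by the last condition of Theorem \ref{thm:old}. A related result of Binns \cite{Binns} says that $T_{2,3}\#T_{2,3}$ is the only composite almost $L$-space knot.

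There were already ways to compute $\HFhat$ of a given splice: the box tensor product \cite{LOT}, Eftekhary's splicing complex \cite{Ef}, and the immersed curves of \cite{HRW,HRW2}. We use the last of these. The idea of pulling the curves tight, and of separating intersections of straight segments from intersections at corners, is taken from \cite[Section 7]{HRW}. Our treatment of common subpaths is a flat version of the linking pairs of Cohen and Lustig \cite{CL}. What we add is an evaluation of all the corner terms, using the symmetry of the curves (Section \ref{sec:count}). Together with a bound on the angle at a corner (Section \ref{sec:short}), it leads to the closed formula (Section \ref{sec:knots}) and to the two gluing theorems (Sections \ref{sec:bounds}--\ref{sec:touch}).

\section{Background}

Throughout, $M$ is a rational homology solid torus, $T=\partial M$, and $z\in T$ is a basepoint.

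\subsection{Immersed curves}
The bordered Floer homology of $M$ is equivalent to a finite collection $\gamma_M$ of oriented closed curves in $T\setminus z$. Each is nontrivial and primitive in $\pi_1(T\setminus z)$ and carries a local system. We use the following results from \cite{HRW,HRW2}.

\begin{itemize}
\item Each component is homologous in $T$ to a multiple of $\lambda_M$, and no component is a small circle around $z$. Up to homotopy and orientation, $\gamma_M$ is invariant under the elliptic involution fixing $z$.
\item If $Y=M_1\cup M_2$, then
\begin{equation}\label{eq:pairing}
\dim\HFhat(Y)=\sum_{g_1,g_2}\bigl(\rho(g_1)\rho(g_2)\,i(g_1,g_2)+2d(g_1,g_2)\bigr).
\end{equation}
Here $g_i$ runs over the components of $\gamma_i$, $\rho$ is the rank of the local system, and $i$ is the minimal number of transverse intersections in $T\setminus z$. The number $d(g_1,g_2)$ is zero unless the unoriented curves are homotopic. In that case it is the dimension of the space of morphisms between the local systems, so it is at most $\rho(g_1)\rho(g_2)$, and it is $1$ if both ranks are $1$.
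\item The algebraic intersection number $\gamma_1\cdot\gamma_2$, weighted by ranks, is $\pm|H_1(Y)|$.
\item $k_M(\alpha)$ is the minimal weighted intersection number of $\gamma_M$ with the arc of slope $\alpha$ from $z$ to itself.
\item The invariant of a solid torus is a straight line of slope $\lambda_M$. That of the complement of the figure eight knot is a line of slope $\lambda$ together with a figure eight curve, which encloses two lifts of $z$ adjacent in the direction $\mu$.
\end{itemize}

\subsection{Knot Floer homology}\label{sec:cfk}
For a knot $K$ in a rational homology sphere, let $C(K)$ be its knot Floer complex over $S=\F[U,V]$, summed over spin$^c$ structures. It is free and finitely generated, $C(K)/(U,V)$ computes $\HFKhat(K)$, and $C(K\#K')\simeq C(K)\otimes_S C(K')$. The large surgery formula \cite{OS,HL2} concerns surgery along a longitude whose rational framing $f$ is sufficiently large. It identifies $\HFhat$ of this surgery with the part of $H_*(C(K)/UV)$ in Alexander gradings $(-f/2,f/2]$. The complex of the figure eight knot is $S\oplus\Box$, where $\Box$ is the Koszul resolution of $\F=S/(U,V)$.

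For a knot in an $L$-space homology sphere, $\ell$ is the total length of the vertical arrows, and also of the horizontal arrows. The description of the bordered invariant of $X_K$ in \cite[Chapter 11]{LOT} (see also \cite[Section 2.3]{Han}) gives
\begin{equation}\label{eq:LOT}
k_{X_K}(n)=2\ell+|n-2\tau|\qquad(n\in\Z).
\end{equation}

\subsection{Polygons and barcodes}\label{sec:polygons}
Identify $(T,z)$ with $(\R^2/\Z^2,0)$ and the circle of slopes with $\R/\pi\Z$. The metric completion $X$ of the universal cover of $T\setminus z$ is a simply connected square complex in which the link of every vertex is a line. Hence $X$ is CAT(0), and each component of $\gamma_M$, being nonperipheral, is represented by a closed geodesic \cite{BH}.

A component is \emph{loose} if it is homotopic to a straight line missing $z$. In that case we slide the line, to either side, until it reaches $z$. Otherwise it is \emph{tight}, and its geodesic is unique by the flat strip theorem. In both cases we obtain a polygon. Its \emph{edges} are straight segments from $z$ to $z$, which we also view as primitive vectors. Consecutive edges are joined by \emph{corners}, where the curve travels around $z$ through an angle $\pi+\theta$ with $\theta\geq0$. There are as many corners as edges. We always count both with multiplicity $\rho$.

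A corner $c$ occupies an interval $[x,x+\pi+\theta]$ of directions at $z$, defined modulo $2\pi$. Its \emph{bar} is the interval $I_c=[x,x+\theta]$, defined modulo $\pi$. At $c$ the direction of the curve turns through the angle $\theta$ and sweeps out the slopes in $I_c$. We call $c$ \emph{straight} if $\theta=0$, and we call $I_c$ \emph{full} if $\theta=\pi$.

\begin{definition}
Let $m_M(s)$ be the number of edges of slope $s$, and put $\|\alpha\|_M=\sum_s m_M(s)\Delta(s,\alpha)$. The elliptic involution shifts corners by $\pi$, so it groups the corners that are not straight into pairs with equal bars. The \emph{barcode} $B_M$ consists of one bar for each pair.
\end{definition}

At each end of an edge we record the signed angle $\phi=\pm(\pi+\theta)$ from that edge to the next, measured counterclockwise along the corner. The two edges at a corner record opposite values. The bar begins at the slope of the edge if $\phi>0$ and ends there if $\phi<0$. An edge is \emph{positive} if $\phi>0$ at both ends and \emph{negative} if $\phi<0$ at both ends. Let $m_M^\pm(s)$ count the positive and negative edges of slope $s$. A loose component has one edge, with $\phi=\pi$ at one end and $\phi=-\pi$ at the other.

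Two intervals in $\R$ \emph{interleave} if each contains exactly one endpoint of the other. For bars $I,J$ with no common endpoint modulo $\pi$, let $\lk(I,J)$ be the number of $j\in\Z$ such that $I$ and $J+j\pi$ interleave. We will show that all bars have length at most $\pi$, so that this is the linking number of the introduction. From now on $\eta>0$ is a sufficiently small angle. Then
\begin{equation}\label{eq:lk}
\lk^\pm=\sum_{I\in B_1,\,J\in B_2}\lk(I,J\pm\eta)=\frac14\sum_{c_1,c_2}\lk(I_{c_1},I_{c_2}\pm\eta),
\end{equation}
where $c_i$ runs over all corners of $\gamma_i$.

\section{Proofs of the main theorems}

\subsection{Counting intersections}\label{sec:count}

\begin{definition}\label{def:overlap}
An \emph{overlap} of components $g_1\subset\gamma_1$ and $g_2\subset\gamma_2$ is a pair of lifts to $X$, up to the deck group, whose intersection is a finite nonempty union of edges. At each end of this common path the two lifts have different signed angles $\phi_1$ and $\phi_2$. The end has \emph{type $+$} if $1/\phi_2>1/\phi_1$, and \emph{type $-$} otherwise. The overlap has type $\pm$ if both of its ends do. Let $o^\pm$ be the number of overlaps of type $\pm$, counted with multiplicity, plus $\sum d(g_1,g_2)$.
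\end{definition}

Clearly $o^\pm=0$ if $Q=0$. The extreme values of $1/\phi$ are $\pm1/\pi$, so an overlap involving a loose component has one end of each type and is not counted. Reversing the orientation of $T$ exchanges the superscripts $+$ and $-$ everywhere.

\begin{proof}[Proof of Theorem \ref{thm:general}]
It suffices to treat the sign $+$. Fix components $g_1$ and $g_2$. Round their corners along two small concentric circles about $z$, and rotate $g_2$ near $z$ through the angle $\eta$. Two rounded corners at a vertex of $X$ cross an odd number of times exactly when their intervals interleave. Let $L$ be the number of triples $(c_1,c_2,j)$ such that the intervals of the corners $c_1$ and $c_2$ interleave after the second is shifted by $\eta+2\pi j$. We claim that
\begin{equation}\label{eq:raw}
i(g_1,g_2)=\sum_{e_1,e_2}\bigl(\Delta(e_1,e_2)-1\bigr)+L+2\,\#\{\text{overlaps of type }+\},
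\end{equation}
where $e_i$ runs over the edges of $g_i$.

The left side counts orbits of pairs of lifts that have trivial common stabilizer and cross an odd number of times. The right side is also a sum over orbits of pairs of lifts. Indeed, two edges of different slopes cross $\Delta-1$ times in their interiors, two edges of equal slope determine a pair of lifts with a common edge, and a triple $(c_1,c_2,j)$ determines a pair of lifts with a common vertex. Thus, apart from its last term, the right side assigns $+1$ to each interior crossing, $-1$ to each common edge, and $+1$ to each common vertex at which the corners interleave.

Two geodesics in $X$ meet in a connected set. If it is empty or a point, the two sides of \eqref{eq:raw} receive the same contribution. If it is unbounded, then by periodicity the lifts coincide. Equal corners interleave after the rotation, so edges cancel against vertices and both contributions are zero.

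There remains an overlap with $n$ edges. Each of its $n-1$ interior vertices has interleaving corners. At an end, the intervals run from $0$ to $\phi_1$ and from $\eta$ to $\phi_2+\eta$. Checking the four choices of signs shows that they interleave exactly when $1/\phi_2<1/\phi_1$. So if $t$ of the two ends have type $-$, the edges and vertices contribute $-n+(n-1)+t=t-1$. With the last term, the right side receives $1,0,1$ for $t=0,1,2$. On the other hand, the rotation pushes the two ends of a common edge to opposite sides, so the lifts cross an odd number of times along each such edge. Their total number of crossings is congruent to $n+(n-1)+t$, which is odd exactly when $t\neq1$. This proves \eqref{eq:raw}.

Now sum \eqref{eq:raw} over all components, and average the result with the same formula for the image of $\gamma_2$ under the elliptic involution. The involution permutes the tight polygons and changes only the choice of side for the loose ones. So only the term $L$ is affected. It becomes $\frac12\sum_{c_1,c_2}L'(c_1,c_2)$, where $L'$ counts the interleaving shifts by $\eta+\pi j$.

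We claim that $L'(c_1,c_2)=2+\lk(I_{c_1},I_{c_2}+\eta)$. Write $[x,x']$ for the first bar and $[y,y']$ for a shift of the second, and consider the shifts with $x<y$. The bars interleave if $x'<y'$ and $y<x'$, while the corners interleave if $x'<y'$ and $y<x'+\pi$. Exactly one shift has $x'<y<x'+\pi$, and it satisfies $x<y$ and $x'<y'$. So these shifts contribute one more to $L'$ than to $\lk$. The same holds for the shifts with $y<x$, which proves the claim.

There are as many pairs of corners as pairs of edges, so the constant terms cancel. The theorem follows from \eqref{eq:pairing} and \eqref{eq:lk}.
\end{proof}

Taking $M_2$ to be a solid torus gives \eqref{eq:filling}. That equation characterizes $m_M$, since $m_M(s)$ measures the jump in the derivative of the piecewise linear function $\|\cdot\|_M$ across the line of slope $s$. The same method computes $k_M$. Let $b_M(x)$ be the total number of points of $x+\pi\Z$ in the bars of $B_M$.

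\begin{lem}\label{lem:dual}
For every rational slope $\alpha$,
\[\tfrac12\bigl(k_M(\alpha)-\|\alpha\|_M\bigr)=b_M(\alpha+\eta)+m_M^-(\alpha)=b_M(\alpha-\eta)+m_M^+(\alpha).\]
\end{lem}

\begin{proof}
Rotate the ends of the arc of slope $\alpha$ through $\eta$, and count orbits of pairs of lifts as before. Assign $\Delta(e,\alpha)-1$ to each edge $e$. Assign to each corner its number of crossings with the ends of the arc, which is one more than the number of points of $\alpha+\eta+\pi\Z$ in its bar. The total is $\|\alpha\|_M+2b_M(\alpha+\eta)$.

This counts correctly all pairs of lifts that meet in at most one point. Suppose instead that the lift of the arc is an edge, with $\phi>0$ at $t$ of its ends. The pair has been assigned $t-1$, and its number of crossings is congruent to $t+1$. The count is therefore right for $t=1,2$ and too small by $2$ for $t=0$. This gives the first equality, and the second follows by reflection.
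\end{proof}

\subsection{The length of a bar}\label{sec:short}
For knots in $S^3$, restrictions on how the curve winds around the puncture come from the relation $\partial^2=0$ in the knot Floer complex; compare the lemmas in \cite[Section 3.2]{Han}. For general $M$ we compute one gluing in two ways.

\begin{prop}\label{prop:short}
Every corner of $\gamma_M$ has $\theta\le\pi$.
\end{prop}

\begin{proof}
Let $\alpha\neq\lambda_M$ be a rational slope with $m_M(\alpha)=0$, and let $K$ be the core of $M(\alpha)$. Let $\beta$ be a longitude of $K$ with very large framing, so that $m_M(\beta)=0$. Glue the complement of the figure eight knot $E$ to $M$ with $\mu_E=\alpha$ and $\lambda_E=\beta$. The result $Y$ is the surgery on $K\#E$ with framing $\beta$.

We have $C(K\#E)\simeq C(K)\oplus(C(K)\otimes\Box)$. The quotient of the second summand by $UV$ is quasi-isomorphic to
\[\operatorname{Cone}\bigl(UV\colon C(K)\to C(K)\bigr)\otimes_S\F,\]
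whose homology is two copies of $\HFKhat(K)$. The large surgery formula gives
\[\dim\HFhat(Y)=\|\beta\|_M+2k_M(\alpha)=\|\beta\|_M+2\|\alpha\|_M+4b_M(\alpha),\]
where the second equality is Lemma \ref{lem:dual}.

On the other hand, $\gamma_{X_E}$ has one edge of slope $\beta$, two edges of slope $\alpha$, and barcode $\{[\alpha,\alpha+\pi]\}$. A bar links $[\alpha,\alpha+\pi]$ twice if it meets $\alpha+\pi\Z$, and otherwise not at all. The gluing is generic, so Theorem \ref{thm:general} gives
\[\dim\HFhat(Y)=\|\beta\|_M+2\|\alpha\|_M+4\,\#\{I\in B_M: I\text{ meets }\alpha+\pi\Z\}.\]
Hence no bar contains two points of $\alpha+\pi\Z$. The permitted slopes $\alpha$ are dense, so no bar is longer than $\pi$.
\end{proof}

\begin{lem}\label{lem:tight}
A tight component has at least two edges. If all of its corners are straight, it has both a positive and a negative edge. If $\partial M$ is incompressible, then $\gamma_M$ has a tight component.
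\end{lem}

\begin{proof}
A polygon with one edge has $\theta\in2\pi\Z$, so $\theta=0$ and it is loose. A polygon with only straight corners has equally many positive and negative edges. If it has none, it always passes $z$ on the same side and is loose.

The last statement is from \cite[Section 7]{HRW}. It also follows from Lemma \ref{lem:dual}: if all components are loose then $k_M(\lambda_M)=0$, which contradicts the nonvanishing of sutured Floer homology \cite{Juh} for the prime summand of $M$ containing the boundary.
\end{proof}

\subsection{Knot complements}\label{sec:knots}
Let $K$ be a knot in an $L$-space homology sphere.

\begin{lem}\label{lem:knot}
$\gamma_{X_K}$ has one edge of slope $\sigma$, $r$ edges of slope $\mu$, and no others. The edge of slope $\sigma$ is a loose component if and only if $\epsilon=0$. The barcode consists of $u$ full bars $[\mu,\mu+\pi]$, together with $I$ if $\epsilon\neq0$.
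\end{lem}

\begin{proof}
Since $\|\mu\|=1$, exactly one edge is not of slope $\mu$, and its slope is an integer $\sigma'$. If it forms a component, then it is loose. Otherwise the involution exchanges its ends, and its two corners share a bar $I'$ with endpoints $\sigma'$ and $\mu$. Whether the curve turns at this edge, and in which direction, is recorded by $\epsilon$ \cite[Section 4]{HRW2}: the bar $I'$ is $[-\infty,\sigma']$, absent, or $[\sigma',+\infty]$ for $\epsilon=1,0,-1$. (This is read from the description of the bordered invariant in \cite{LOT}, which holds in any $L$-space homology sphere.)

By Proposition \ref{prop:short}, every other corner has $\theta=0$ or $\theta=\pi$. Let $r'$ count the edges of slope $\mu$ and $u'$ the full bars. Lemma \ref{lem:dual} and \eqref{eq:LOT} give, for integers $n\neq\sigma'$,
\[2\ell+|n-2\tau|=|n-\sigma'|+r'+2u'+\begin{cases}2&n\in I',\\0&\text{otherwise}.\end{cases}\]
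Taking $n\gg0$ and $n\ll0$ yields $\sigma'=2\tau-\epsilon$ and $2\ell=r'+2u'+|\epsilon|$. Then \eqref{eq:filling} becomes \eqref{eq:surgery} with $r=r'$, and so $u'=u$.
\end{proof}

Now let $Y$ be as in Theorem \ref{thm:knots}. The first line of the formula there is $P$. By Theorem \ref{thm:general} the formula holds with
\begin{equation}\label{eq:kappa}
\kappa=\lk^\pm+o^\pm-2(u_1+\chi_1)(u_2+\chi_2),
\end{equation}
and it remains to evaluate this number. A full bar links another bar twice if its endpoint lies in that bar, and otherwise not at all. Hence
\begin{equation}\label{eq:lkknots}
\lk^\pm=2u_1u_2+2u_1\chi_2^\pm+2u_2\chi_1^\pm+\lk(I_1,I_2\pm\eta),
\end{equation}
where $\chi_i^\pm$ is the value of $\chi_i$ after $\mu_2$ and $I_2$ are rotated through $\pm\eta$. The last term is $1$ if the endpoints of the two arcs alternate, and is $2\chi_1^\pm\chi_2^\pm$ otherwise.

The components of $\gamma_i$ that do not contain the $\sigma_i$-edge are nullhomologous and have only the slope $\mu_i$. It follows that $d(g_1,g_2)$ can be nonzero only when $g_i$ contains the $\sigma_i$-edge for both $i$. These two components have rank one.

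\begin{proof}[Proof of Theorem \ref{thm:knots}]
Suppose that $\mu_1$ is not an endpoint of $I_2$ and that $\mu_2$ is not an endpoint of $I_1$; the other cases are Proposition \ref{prop:kappa} below. Then $\chi_i^\pm=\chi_i$, so
\[\kappa=\lk(I_1,I_2\pm\eta)+o^\pm-2\chi_1\chi_2.\]
If some $\epsilon_i$ is zero, then $I_i$ is empty and every overlap involves a loose component. So $\kappa=0$, unless both $\sigma$-edges are loose and of equal slope. In that case $d=1$ and $\kappa=1=1-\chi_1\chi_2$.

Suppose that $\epsilon_1\epsilon_2\neq0$. If $\sigma_1\neq\sigma_2$, the gluing is generic. The pairs $\{\mu_i,\sigma_i\}$ are edges of the Farey tessellation, so they do not alternate, and $\kappa=0$.

If $\sigma_1=\sigma_2$, there is exactly one overlap, formed by the two $\sigma$-edges. The involution exchanges its ends, so $o^++o^-=1$. The endpoints of $I_1$ and $I_2\pm\eta$ alternate for exactly one choice of sign. Averaging over the signs gives $\kappa=\frac12(1+2\chi_1\chi_2+1)-2\chi_1\chi_2=1-\chi_1\chi_2$.
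\end{proof}

For a splice, $\sigma_1=\mu_2-a_1\mu_1$ and $\sigma_2=\mu_1-a_2\mu_2$ as homology classes, and \eqref{eq:splice} follows.

The remaining cases involve two further counts. If $\epsilon_i\neq0$, let $\psi_i$ be the signed angle at either end of the $\sigma_i$-edge. When $\mu_1$ is an endpoint of $I_2$, let $z_1$ be the number of $\mu_1$-edges of $\gamma_1$ with $0<\phi/\psi_2<1$ at both ends. Define $z_2$ symmetrically. Put $w_i=1$ if the component containing the $\sigma_i$-edge has two edges. Otherwise consider either edge adjacent to the $\sigma_i$-edge. Put $w_i=2$ if this edge is positive or negative and its other corner is straight, and $w_i=0$ if not.

\begin{prop}\label{prop:kappa}
Suppose that $\mu_1$ is an endpoint of $I_2$.
\begin{enumerate}
\item[(a)] Suppose $\mu_2$ is not an endpoint of $I_1$. Then $\kappa=z_1+1-2\chi_1$ if $\epsilon_1\neq0$ and $\sigma_1\notin I_2$, and $\kappa=z_1$ otherwise.
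\item[(b)] If $\mu_2$ is an endpoint of $I_1$ and $I_1\neq I_2$, then $\kappa=z_1+z_2$.
\item[(c)] If $I_1=I_2$, then $\kappa=z_1+z_2+\min(w_1,w_2)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Orient $T$ so that $I_2$ begins at $\mu_1=\sigma_2$. Then $\psi_2>0$ and $\chi_2^-=\chi_2=1$. We use the sign $-$ in \eqref{eq:kappa}. Along the slope $\mu_1$, an end has type $-$ exactly when $0<\phi_1<\psi_2$. So there are $z_1$ overlaps of type $-$ consisting of a single edge of this slope.

(a) Here $I_1\neq I_2$, so no overlap continues through a corner of the $\sigma_2$-edge. Any overlap along $\mu_2$ involves a loose component. Thus $o^-=z_1$, and also $\chi_1^-=\chi_1$. The endpoints of $I_1$ and $I_2-\eta$ alternate exactly when $\epsilon_1\neq0$ and $\sigma_1\notin I_2$. The result follows from \eqref{eq:lkknots}.

(b) The arcs are complementary, so $\psi_1>0$, $\chi_1^-=0$ and $\lk^-=2u_1u_2+2u_1+1$. All overlaps have one edge. There are $r_2$ of them along $\mu_2$, of which $z_2$ have type $+$. An end of one of these has type $+$ exactly when $\phi_2=\pi$. There is one such end for each of the $r_2-1-2u_2$ straight corners of $\gamma_2$. The number of overlaps of type $-$ along $\mu_2$ is therefore $r_2-(r_2-1-2u_2)+z_2$. So $o^-=z_1+z_2+2u_2+1$, which gives the result.

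(c) Now $\psi_1<0$, $\chi_1^-=1$ and $\lk^-=2u_1u_2+2u_1+2u_2+1$, so $\kappa=o^--1$. There are $z_1+z_2$ overlaps of type $-$ with one edge. A longer common path passes through a corner with bar $I_1=I_2$. It matches the $\sigma_2$-edge with a neighbor $f_1$ of the $\sigma_1$-edge, and the $\sigma_1$-edge with a neighbor $f_2$ of the $\sigma_2$-edge. It continues past the far end of $f_i$ if $w_i=1$. Otherwise it stops there, and that end has type $-$ exactly when $w_i=2$.

If neither $w_i$ is $1$, there are two such overlaps, each with two edges. If just one $w_i$ is $1$, there is one such overlap, with three edges. If both are $1$, the two components coincide and $d=1$. In each case the contribution to $o^-$ is $\min(w_1,w_2)$.
\end{proof}

\begin{remark}
The extra data cannot be avoided. The knots $T_{2,7}$ and $T_{3,4}$ have the same $\sigma$, $\epsilon$, $r$ and $u$. Splice each, with framing $6$, to the right-handed trefoil with framing $1$. Then $z_1=m_1^+(\mu_1)$, which by Lemma \ref{lem:dual} is $3$ or $2$, and the dimensions are $13$ and $11$.
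\end{remark}

\subsection{Bounds from Dehn fillings}\label{sec:bounds}
From now on $Y=M_1\cup M_2$ is a rational homology sphere, so the slopes $\lambda_1$ and $\lambda_2$ differ. Reversing all components of $\gamma_2$ if necessary, we have $\sum\det(e_1,e_2)=|H_1(Y)|$ and $\sum|\det(e_1,e_2)|=P$, with sums over pairs of edges. Call a pair \emph{backward} if its determinant is negative. Then
\begin{equation}\label{eq:delta}
\delta_0=\sum_{\text{backward}}|\det(e_1,e_2)|,\qquad \delta(Y)=\delta_0+\lk^\pm+o^\pm.
\end{equation}

Corners $c_1$ of $\gamma_1$ and $c_2$ of $\gamma_2$ determine four pairs of edges. Let $\nu$ be the number of these that are backward and $q$ the number that are parallel, and put $l^\pm=\lk(I_{c_1},I_{c_2}\pm\eta)$.

\begin{lem}\label{lem:local}
We have $l^++l^-\le2\nu+q$. If the two bars have an open interval of slopes in common, then $2\nu+l^++l^-\geq3$.
\end{lem}

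\begin{proof}
Let $\nu^\pm$ count the backward pairs after the edges at $c_2$ are rotated through $\pm\eta$, so that $\nu^++\nu^-=2\nu+q$. A vector parallel to neither edge at a corner has determinants of opposite sign with these two edges exactly when its slope lies in the bar. After the rotation there are three possibilities:
\begin{itemize}
\item one bar contains both endpoints of the other, $\nu^\pm=2$ and $l^\pm\le2$;
\item the endpoints alternate, $\nu^\pm$ is odd and $l^\pm=1$;
\item the bars are disjoint and $l^\pm=0$.
\end{itemize}
Thus $l^\pm\le\nu^\pm$, which gives the first inequality.

If the bars share an open interval, then $\nu^\pm+l^\pm\geq2$, so $2\nu+l^++l^-\geq4-q$. This suffices unless $q\geq2$, which leaves three cases. If neither bar is full, they are equal, and $\nu=l^+=l^-=1$. If exactly one is full, then $\nu=1$ and $l^++l^-=2$. If both are full, then $l^+=l^-=2$.
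\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The lower bounds are clear from \eqref{eq:delta}. Sum the first inequality of Lemma \ref{lem:local} over all pairs of corners. Each pair of edges appears four times, so $\lk^++\lk^-\le2\delta_0+Q$.

Each overlap uses at least one pair of parallel edges. Two homotopic components must be tight, since $\lambda_1\neq\lambda_2$. By Lemma \ref{lem:tight} their coinciding lifts use at least $2\rho(g_1)\rho(g_2)\geq2d(g_1,g_2)$ such pairs. No pair is used twice, so $o^++o^-\le Q$. Adding the two versions of \eqref{eq:delta} gives $2\delta(Y)\le4\delta_0+2Q$.
\end{proof}

\subsection{Almost $L$-spaces satisfy condition (i)}\label{sec:onlyif}
Assume now that both boundaries are incompressible. Let $\U_M$ be the union of the bars of all corners of $\gamma_M$, including the straight ones.

\begin{lem}\label{lem:cone}
$\U_M$ is connected and contains $\lambda_M$. If the edges of $\gamma_M$ lie in an open half-plane, then $\N_M=\U_M$ is the set of slopes in the convex cone that they span. Otherwise $\N_M$ is the whole circle.
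\end{lem}

\begin{proof}
The bars of one component have connected union. If this union omitted $\lambda_M$, all edges of the component would cross $\lambda_M$ in the same direction, contrary to its homology class. For $\alpha\neq\lambda_M$, the filling $M(\alpha)$ is an $L$-space exactly when $\sum|\det(e,\alpha)|=|\sum\det(e,\alpha)|$. This gives both descriptions of $\N_M$. Finally, if the edges lie in an open half-plane, then by Proposition \ref{prop:short} each bar is the cone spanned by its two edges. So the connected set $\U_M$ is the whole cone.
\end{proof}

\begin{lem}\label{lem:touch}
Suppose that $\N_1$ and $\N_2$ are proper arcs, that $\N_1$ ends at $\alpha$, and that $\N_2$ begins at $\alpha$. Write $m_i^\pm=m_i^\pm(\alpha)$. Then
\begin{align*}
\tfrac12\bigl(k_1(\alpha)-|H_1(M_1(\alpha))|\bigr)&=m_1^-=b_1(\alpha-\eta)+m_1^+,\\
\tfrac12\bigl(k_2(\alpha)-|H_1(M_2(\alpha))|\bigr)&=m_2^+=b_2(\alpha+\eta)+m_2^-,
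\end{align*}
and $o^+\geq m_1^-m_2^+\geq1$.
\end{lem}

\begin{proof}
The edges of $\gamma_i$ lie weakly on one side of $\alpha$, so $\|\alpha\|_i=|H_1(M_i(\alpha))|$. Also $b_1(\alpha+\eta)=b_2(\alpha-\eta)=0$. The equalities now follow from Lemma \ref{lem:dual}. If $\N_1$ is not a point then $b_1(\alpha-\eta)\geq1$, and if it is a point then Lemma \ref{lem:tight} supplies a negative edge. So $m_1^-\geq1$, and likewise $m_2^+\geq1$. A negative edge of $\gamma_1$ and a positive edge of $\gamma_2$ of the same slope form an overlap of type $+$.
\end{proof}

For $\alpha\neq\lambda_M$, an \emph{$\alpha$-run} is a maximal sequence of edges of slope $\alpha$ joined by straight corners. A run cannot close up, since it would then be a nonzero multiple of $\alpha$ in homology. So a run with $n$ edges contains $n-1$ straight corners, each of which supplies one end with $\phi=\pi$. Consequently
\begin{equation}\label{eq:run}
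\text{every run has an edge with $\phi\neq\pi$ at both ends.}
\end{equation}

\begin{prop}\label{prop:onlyif}
If $\delta(Y)=1$, then condition \textup{(i)} of Theorem \ref{thm:almost} holds.
\end{prop}

\begin{proof}
Suppose that $\U_1\cap\U_2$ has interior. Each bar comes from two corners, so the second inequality of Lemma \ref{lem:local} applies to at least four pairs of corners. By \eqref{eq:lk} and \eqref{eq:delta},
\[2\delta(Y)\geq\frac14\sum_{c_1,c_2}(2\nu+l^++l^-)\geq3,\]
a contradiction. So $\U_1\cap\U_2$ has no interior.

\medbreak
{\bf Case 1: neither $\U_i$ is a point.} Then $\U_1$ and $\U_2$ are proper arcs with disjoint interiors. The edges of any one component of $\gamma_i$ lie in one of the two opposite cones over $\U_i$, so every component is a nonzero multiple of $\lambda_i$. Some component has edges of two slopes, so $\lambda_i$ is interior to $\U_i$. In particular $\lambda_1\notin\U_2$.

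Fix a tight component $g_2$ of $\gamma_2$. It has at least two edges, and they all cross $\lambda_1$ in the same direction. Hence $|g_1\cdot g_2|\geq2$ for every component $g_1$ of $\gamma_1$. Since $\delta_0\le1$, all the numbers $g_1\cdot g_2$ are positive. Thus all edges of $\gamma_1$ lie in the same cone, and $\N_1=\U_1$. Likewise $\N_2=\U_2$.

If these arcs were disjoint, every term in \eqref{eq:delta} would vanish. Suppose they share both endpoints. At the one where $\N_1$ ends, Lemma \ref{lem:touch} gives $o^+\geq1$. At the other, a bar of $B_2$ ends and a bar of $B_1$ begins, so $\lk^+\geq1$. Then $\delta(Y)\geq2$. So the arcs share exactly one endpoint.

\medbreak
{\bf Case 2: some $\U_i$ is a point.} Say $\U_2=\{\alpha\}$, so that $\alpha=\lambda_2$ and all corners of $\gamma_2$ are straight. Orient $\alpha$ so that $x$ edges of $\gamma_2$ equal $\alpha$ and $x'<x$ equal $-\alpha$. The edges of a tight component all point the same way, so $x\geq2$. Let $y$ and $y'$ be the sums of the positive and negative parts of $\det(e_1,\alpha)$ over the edges of $\gamma_1$. Then $y>y'\geq0$ and $\delta_0=xy'+x'y$. Hence $y'=0$, and since $B_2$ is empty,
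\[1=x'y+o^+.\]
If $\gamma_1$ has no edge of slope $\alpha$, then $o^+=0$, while $y\geq2$ by Lemma \ref{lem:tight}. This is impossible, so $\gamma_1$ has an $\alpha$-run.

By Lemma \ref{lem:tight}, $\gamma_2$ has an edge with $\phi=\pi$ at both ends. By \eqref{eq:run} it forms an overlap of type $+$ with an edge of each $\alpha$-run of $\gamma_1$. So there is exactly one run, and $x'=0$. The latter gives $\N_2=\{\alpha\}$. The edges of $\gamma_1$ of slope $\alpha$ all point the same way, and the others lie on one side of $\alpha$. By Lemma \ref{lem:cone}, $\N_1$ is a proper arc with endpoint $\alpha$.
\end{proof}

\subsection{Almost $L$-spaces produced by gluing}\label{sec:touch}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
By Proposition \ref{prop:onlyif} we may assume (i). Orient $T$ so that $\N_1$ ends and $\N_2$ begins at $\alpha$. This situation is preserved by exchanging the indices and reflecting $T$. There are no backward pairs, $\lk^+=0$, and no component of $\gamma_1$ is homotopic to one of $\gamma_2$. Hence $\delta(Y)=o^+$ is the number of overlaps of type $+$, all of which lie along $\alpha$.

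By Lemma \ref{lem:touch}, $\delta(Y)=1$ forces $m_1^-=m_2^+=1$, which is condition (ii). Assume this, and let $e_1$ be the negative $\alpha$-edge of $\gamma_1$ and $e_2$ the positive $\alpha$-edge of $\gamma_2$. They form an overlap of type $+$. We must show that there is no other exactly when (iii) holds. Since bars lie in $\N_i$, an end of an $\alpha$-edge that is not straight has $\phi<-\pi$ in $\gamma_1$ and $\phi>\pi$ in $\gamma_2$.

Suppose that $m_1(\alpha)=1$; the case $m_2(\alpha)=1$ is symmetric. Then $e_1$ has $\phi<-\pi$ at both ends, and every overlap consists of $e_1$ and one edge of $\gamma_2$. An end with $\phi_2=-\pi$ has type $-$. So in an overlap of type $+$ the second edge is positive, and it is $e_2$. Thus $\delta(Y)=1$.

Suppose instead that $m_1(\alpha),m_2(\alpha)\geq2$. We claim that both corners of $e_1$ are straight. This is clear if $\N_1$ is a point. Otherwise $\alpha\neq\lambda_1$, and by \eqref{eq:run} every $\alpha$-run of $\gamma_1$ contains a negative edge. So there is one run. It has at least two edges, so one corner of $e_1$ is straight. The involution preserves $e_1$ and exchanges its ends, so the other corner is straight too. The same holds for $e_2$.

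Since $\lambda_1\neq\lambda_2$, we may assume that $\N_1$ is not a point. Then $m_1^+=0$ by Lemma \ref{lem:touch}. Let $f_1$ be a neighbor of $e_1$. For one of the two neighbors $f_2$ of $e_2$, the paths $e_1f_1$ and $f_2e_2$ have a common lift to $X$. At the far end of $f_1$ we have $\phi_1<0$, because $f_1$ is not positive, and $\phi_2=\pi$. So the overlap has an end of type $+$ there. At the far end of $f_2$ we have $\phi_1=-\pi$. If $f_2$ is not negative, this too is an end of type $+$, and we have found a second overlap of type $+$.

If $f_2$ is negative, then by symmetry both neighbors of $e_2$ are negative. Lemma \ref{lem:touch} gives $m_2^-\le1$, so $e_2$ and $f_2$ form an entire component. Let $f_1'$ be the other neighbor of $e_1$. Then $f_1'e_1f_1$ and $e_2f_2e_2$ form an overlap of type $+$. In both cases $\delta(Y)\geq2$.
\end{proof}

\begin{cor}\label{cor:almost}
Let $K_1,K_2$ be nontrivial knots in $L$-space homology spheres. Then the splice $Y(K_1^{[n_1]},K_2^{[n_2]})$ is an almost $L$-space if and only if both are $L$-space knots and, possibly after exchanging them, one of the following holds:
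\begin{itemize}
\item $\tau_1\tau_2>0$, $n_1=2\tau_1$ and $n_2=2\tau_2$;
\item $\tau_1\tau_2<0$, $\dim\HFKhat(K_1)=3$, $\tau_1(n_1-2\tau_1)\geq0$ and $n_2=2\tau_2-\epsilon_2$.
\end{itemize}
\end{cor}

\begin{proof}
The set $\N_i$ is proper exactly when $K_i$ is an $L$-space knot. In that case $\N_i=I_i$, and $\epsilon_i$ is the sign of $\tau_i$. Condition (ii) always holds at the endpoint $\sigma_i$, where $m_i=1$. It holds at $\mu_i$ exactly when $\dim\HFKhat(K_i)=3$. Since $\mu_1\neq\mu_2$, a common endpoint is some $\sigma_i$, so (iii) is automatic.

In the coordinate $x$ for the slope $\mu_2+x\mu_1$, the arcs are the closures of $\{\epsilon_1(x+a_1)<0\}$ and $\{\epsilon_2(x^{-1}+a_2)<0\}$. They meet only at $\sigma_1=\sigma_2$ exactly when $a_1=a_2=\epsilon_1=\epsilon_2$. They meet only at $\mu_1=\sigma_2$ exactly when $a_2=0$, $\epsilon_1a_1>0$ and $\epsilon_1=-\epsilon_2$. These are the two cases listed, and in both of them $n_1n_2\neq1$, so the splice is a rational homology sphere.
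\end{proof}

\section{Future directions}

The examples after Theorem \ref{thm:bounds} show that the functions $m_1$ and $m_2$ do not determine $\dim\HFhat(Y)$, even for generic gluings. By Lemma \ref{lem:dual}, the function $k_M$ supplies the number of bars over each generic slope. For a knot in an $L$-space homology sphere this is enough to recover the barcode. In general it does not obviously say how the endpoints of the bars are matched.

\begin{question}
Do the functions $m_M$ and $k_M$ determine $B_M$ for every rational homology solid torus $M$?
\end{question}

A positive answer would express $\dim\HFhat$ of every generic gluing in terms of Dehn fillings and their cores. In another direction, our formulas determine $\HFhat(Y)$ only as a $\Z_2$-graded vector space over $\F$. The immersed curves also carry spin$^c$ and Maslov gradings \cite{HRW2}, and one may look for a version of Theorem \ref{thm:knots} that keeps track of them.

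\end{document}
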